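\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Universes of All Shapes and Shears}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact universe with hyperbolic topology must be isotropic if it is exactly locally homogeneous. We show that this fails under arbitrarily small local inhomogeneity. Every closed orientable three-manifold carries exact solutions of Einstein's equations, in vacuum or with a perfect fluid, which all observers find arbitrarily close to any given universe of Bianchi type $I$, $II$ or $VII_0$, over any prescribed distance and finite time. No other homogeneous universe has this property, and we find a topological obstruction in each remaining case.
\end{abstract}

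How much does the shape of space tell us about the way it expands? For spatially homogeneous (SH) universes it tells us a great deal. Following work on compact Bianchi models \cite{AS}, Barrow and Kodama \cite{BK1,BK2} showed that types $IV$ and $VI_h$ have no compact forms, and that compact universes of types $V$ and $VII_h$ are isotropic. The anisotropic modes which Collins and Hawking \cite{CH} found around the open Friedmann universe are thereby removed. Each surviving type is tied to its own family of spaces, on which its parameters have been counted \cite{BK1,K}. Types $I$ and $VII_0$, for example, are confined to the six orientable flat manifolds. These results suggested that a compact topology might help to explain the isotropy that we observe.

The real universe is only approximately homogeneous, and Barrow and Kodama asked whether inhomogeneity would tighten their restrictions \cite{BK1}. The closest result known to us is due to Ringstr\"om \cite{R}. For collisionless matter and accelerated expansion, he showed that any closed three-manifold carries a solution which every observer finds close to the flat Friedmann universe for all future time. That theorem concerns one isotropic geometry, so it leaves open the possibility that topology forces a nearly homogeneous universe to be nearly isotropic. We shall settle the corresponding question for \textit{all} SH universes, on finite intervals of time and with no appeal to accelerated expansion.

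We take Einstein's equations with any cosmological constant $\Lambda$, either in vacuum or with a perfect fluid. The fluid has density $\rho>0$, pressure $(\gamma-1)\rho$ with $1\le\gamma\le2$, and three-velocity $v$, which need not vanish. Solutions are smooth and are written in the synchronous form $-dt^2+g(t)$, with extrinsic curvature $K$. An SH universe is a solution on $N\times T$, with $N$ simply connected and $T$ an open interval, whose group $G$ of spatial symmetries is transitive on $N$. Fix a point $o\in N$. Throughout, $M$ is a closed, connected, orientable three-manifold.

We say that $M$ \textit{imitates} an SH universe if, for every compact interval $T'\subset T$, there is a sequence of solutions on $M\times T'$ with the following property. For the $j$th solution and every $x\in M$ there is a local diffeomorphism
\[
\Phi_{j,x}:N_j\to M,\qquad \Phi_{j,x}(o)=x,
\]
where the open sets $N_j$ exhaust $N$, and the pulled-back fields converge to those of the SH universe, with all derivatives, on compact subsets of $N\times T'$ and \textit{uniformly in $x$}. Thus there are no exceptional regions. The imitation is \textit{faithful} if the maps $\Phi_{j,x}$ are embeddings, so that no observer meets a topological identification either. Our main result is the following.

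\medskip\noindent
(A) \textit{For an SH universe, these three statements are equivalent:
(i) it is of Bianchi type $I$, $II$ or $VII_0$, that is, $G$ has a simply transitive subgroup of one of these types;
(ii) every $M$ imitates it faithfully;
(iii) the connected sum of two three-tori imitates it.}
\medskip

In particular, every compact hyperbolic manifold carries vacuum universes which look everywhere like any chosen Kasner solution. It also carries nearly homogeneous universes of types $II$ and $VII_0$, with large shear and negative spatial scalar curvature. \textit{No closed orientable topology makes approximate isotropy a consequence of approximate homogeneity.}

To prove that (i) implies (ii), we shall construct a flow on $M$, turn it into a frame, and then solve the constraints. Consider a nowhere vanishing vector field $X$, together with an $\mathbb{R}^2$-valued one-form $\omega$ whose kernel is spanned by $X$. We say that $M$ \textit{admits} a real $2\times2$ matrix $A$ if for every $\eta>0$ there is such a pair with
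\begin{equation}\label{pair}
\Lie_X\omega=(A+E)\,\omega,\qquad |E|\le\eta\ \text{ everywhere},
\end{equation}
where $E$ is a matrix-valued function. It admits $A$ \textit{with long orbits} if we can also arrange that all closed orbits of $X$ have period at least $1/\eta$.

\medskip\noindent
(B) \textit{Every $M$ admits, with long orbits, every $A$ with $\tr A=0$ and $\det A\ge0$.}
\medskip

When $A$ generates rotations and $|E|<1$, the form $\omega$ is a contact circle in the sense of Geiges and Gonzalo. They proved that contact circles exist on every $M$ \cite{GG2}. They also proved that taut ones, which correspond to $E=0$, exist only on quotients of the groups of types $VII_0$, $VIII$ and $IX$ \cite{GG1}. Statement (B) says that the error can always be made small, although it can seldom be removed.

The set of matrices admitted with long orbits is closed. It is invariant under conjugation and positive scaling, as we see by applying a constant matrix to $\omega$ and rescaling $X$. It is therefore enough to treat the generator of rotations. We identify $\mathbb{R}^2$ with $\mathbb{C}$, take $A=i$, and fix $\eta$.

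We begin with an open book decomposition of $M$. This consists of a knot, the binding, and a fibration $\theta$ of its complement over $\mathbb{R}/2\pi\mathbb{Z}$, whose fibres are the interiors of surfaces $\Sigma$ spanning the knot. Near the binding there are coordinates $z=re^{i\theta}$, $r\le2$, and $\varphi\in\mathbb{R}/2\pi\mathbb{Z}$. We require that the plane bundle $\ker d\theta$ be trivial, and that
\[
k:=-\chi(\Sigma)>1/\eta .
\]
Such an open book exists. Since $M$ is parallelisable, the Lutz--Martinet theorem \cite{Ge} gives a contact structure which is trivial as a plane bundle. By Giroux's theorem it is supported by an open book, and positive stabilisations make the binding connected and the genus as large as we wish \cite{Gi}. A Reeb field is transverse both to the contact planes and to the fibres, so $\ker d\theta$ is trivial too.

Let $M_0$ be the complement of the solid torus $r<1$. On $M_0$ choose $X$ with $X\theta=1$, equal to $\partial_\theta$ for $1\le r\le2$. The triviality of $\ker d\theta$ provides a complex one-form $\omega_0$ with kernel $\mathbb{R}X$. After conjugating it if necessary, deforming it, and multiplying it by a power of $e^{i\theta}$, we may assume that
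\begin{equation}\label{collar}
\omega_0=e^{-ik\varphi}\,(r\,dr-ir^2d\varphi)\qquad(1\le r\le 3/2).
\end{equation}
The winding number in $\varphi$ is forced, and its sign will be essential. To check it, cap off a fibre by a disc with coordinate $\zeta=e^{r-i\varphi}$. The form $e^{-il\varphi}(dr-i\,d\varphi)$ is homotopic to $\zeta^{l-1}d\zeta$, and the Poincar\'e--Hopf theorem gives $l-1=-\chi(\Sigma)-1$. Hence $l=k$.

Now put $\omega=e^{in\theta}\omega_0$, with $n=2m+1$. Then $\Lie_X\omega=(in+E)\omega$ on $M_0$, with $|E|$ independent of $n$. We choose $n>1/\eta$ so large that $|E|<\eta n$.

This rapid twisting has to be undone inside the solid torus. Let $U(z)$ equal $r^2/2$ for $r\ge1/2$, and let its only critical points be $m+1$ minima, at which its Hessian is the identity, and $m$ nondegenerate saddles. Regard $\nabla U$ as a complex number and set
\[
X=W+h\,\partial_\varphi,\qquad W=(iu-\beta)\nabla U .
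\]
Here $u$, $\beta$ and $h$ are smooth real functions of $z$. We take $u>0$ everywhere, and $u=1$, $h=0$ for $r\ge1/2$. We take $\beta>0$ for $r<1$ and $\beta=0$ for $r\ge1$. Finally, $h=1$ near the minima and $h=-1$ near the saddles. Thus $X$ has no zeros and joins smoothly to the field on $M_0$. The form
\[
\varpi=-\mathrm{Im}(\overline W dz)+i\left[h\,\mathrm{Re}(\overline W dz)-|W|^2d\varphi\right]
\]
annihilates $X$ and has real rank two wherever $W\ne0$. It reduces to
\[
\varpi=\begin{cases}
r\,dr-ir^2d\varphi&\text{for } r\ge1,\\
i\overline W\,(dz-W\,d\varphi)&\text{near the minima},\\
-iW\,(d\bar z+\overline W\,d\varphi)&\text{near the saddles}.
\end{cases}
\]
The function $1/\overline W$ has winding number $+1$ around each minimum, and $1/W$ has winding number $+1$ around each saddle. There are $n$ critical points in all. So on their complement there is a smooth, nowhere vanishing function $F(z)$ which equals $1/\overline W$ near the minima, $1/W$ near the saddles, and $e^{in\theta}$ for $r\ge1$. By (\ref{collar}), the formula
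\[
\omega=Fe^{-ik\varphi}\varpi
\]
extends $\omega$ smoothly over $M$, with kernel $\mathbb{R}X$ everywhere.

Each critical point of $U$ gives a closed orbit of period $2\pi$. Along such an orbit, differentiation yields
\[
\Lie_X\omega=\begin{cases}
\big(i(u-k)-\beta\big)\,\omega&\text{at a minimum},\\
ik\,\omega-ie^{-ik\varphi}\,d\overline W&\text{at a saddle}.
\end{cases}
\]
At the minima we choose $\beta=1$ and $u-k>1/\eta$. At the saddles we choose $u$ and $\beta$ so small that the derivative of $W$ has norm less than one. Let $C$ be the union of $M_0$ and these $n$ orbits. We now have
\begin{equation}\label{rate}
\Lie_X\omega=(ib+E)\,\omega,\qquad |E|<\eta b
\end{equation}
on $C$, where $b$ takes the values $n$, $u-k$ and $k$, all greater than $1/\eta$.

Extend $b$ to a smooth real function on $M$, and define $E$ everywhere by the equation in (\ref{rate}). The inequality then holds near $C$. Let $\Theta$ be smooth, with $\Theta'>0$ on $(-\infty,1/2)$ and $\Theta=0$ on $[1/2,\infty)$. Put $f=-\Theta(U)$ in the solid torus and $f=0$ on $M_0$. Then $Xf$ vanishes on $C$, while off $C$
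\[
Xf=\Theta'(U)\,\beta\,|\nabla U|^2>0 .
\]
Replacing $\omega$ by $e^{i\mu f}\omega$ adds $\mu Xf$ to $b$ and leaves $|E|$ unchanged. By compactness, (\ref{rate}) holds on all of $M$ once the constant $\mu$ is large. Since $\omega(X)=0$, the pair $(X/b,\omega)$ satisfies (\ref{pair}). Its closed orbits lie in $C$, because $f$ increases elsewhere, so their periods are at least $2\pi\min_Cb>1/\eta$. This proves (B).

To pass from flows to geometry, let $N_A=\mathbb{R}^2\rtimes\mathbb{R}$ be the group whose invariant frame obeys
\begin{equation}\label{alg}
[e_0,e_b]=-A^a{}_b\,e_a,\qquad [e_1,e_2]=0\qquad(a,b=1,2).
\end{equation}
The matrices in (B) give exactly the types $I$, $II$ and $VII_0$.

\medskip\noindent
(C) \textit{If $M$ admits $A$, it carries a sequence of frames whose pull-backs by suitable maps $\Phi_{j,x}$ converge smoothly, uniformly in $x$, to the invariant frame of $N_A$. With long orbits, the maps can be taken to be embeddings.}
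\medskip

We first control derivatives along the flow $\psi_s$ of $X$. Fix a smooth $\xi\ge0$ supported in $[0,1]$ with unit integral, and put $\omega'=\int\xi(s)e^{-sA}\psi_s^*\omega\,ds$. By (\ref{pair}), $\omega'=(1+O(\eta))\omega$, and integration by parts gives
\[
(\Lie_X-A)^{l+1}\omega'=(-1)^l\int\xi^{(l)}(s)\,e^{-sA}\psi_s^*(E\omega)\,ds=O(\eta)\,\omega .
\]
The constants depend only on $l$ and $A$. Writing $\Lie_X\omega'=(A+E')\omega'$, we find by induction that $X^lE'=O(\eta)$ for each $l$.

Next we stretch the transverse directions. Choose vector fields $Y_1,Y_2$ with $\omega'^a(Y_b)=\delta^a_b$, and set $e_0=X$, $e_a=Y_a/\lambda$. With errors measured in this frame,
\[
[e_0,e_b]=-(A+E')^a{}_b\,e_a+O(1/\lambda),\qquad [e_1,e_2]=O(1/\lambda).
\]
Every derivative along $e_1$ or $e_2$ brings a further factor $1/\lambda$. Take $\eta=1/j$, and then $\lambda=\lambda_j$ sufficiently large. The structure functions tend uniformly to the constants (\ref{alg}), and all their frame derivatives tend to zero.

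Define $\Phi_{j,x}(y^0,y^1,y^2)$ by flowing from $x$ along $e_2$, $e_1$ and $e_0$ in turn, for times $y^2$, $y^1$ and $y^0$. On $N_A$ the same recipe gives global coordinates. The frame components of $\partial\Phi_{j,x}/\partial y^i$ satisfy linear ordinary differential equations along these flow lines, with the structure functions as coefficients. They therefore converge smoothly on compact sets to their values on $N_A$.

Suppose now that the orbits are long. The map defined with $\lambda=1$ is injective, with invertible differential, on the segment $y^1=y^2=0$, $|y^0|\le j/3$. By compactness it is injective on a neighbourhood of this segment which does not depend on $x$. Increasing $\lambda$ merely rescales $y^1$ and $y^2$, so for large $\lambda_j$ the whole cube $|y^i|\le j/3$ is embedded. This proves (C).

Given an SH universe on $N=N_A$ and a time $t_0\in T'$, we define $g_j$ and $K_j$ on $M$ by giving them the same constant frame components as $g(t_0)$ and $K(t_0)$. When a fluid is present, the constraints simply prescribe its energy and momentum densities. The map
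\[
(\rho,v)\mapsto\frac{\rho}{1-|v|^2}\,\Big(1+(\gamma-1)|v|^2,\ \gamma v\Big)
\]
is a local diffeomorphism for $\rho>0$ and $|v|<1$. For large $j$ we can therefore solve the constraints exactly for $\rho_j$ and $v_j$, and these converge to the homogeneous values.

In vacuum there is no matter to absorb the error, and the symmetries of the model obstruct its correction. Local corrections are known to be possible in the absence of symmetries \cite{CS}. We shall need estimates that are uniform on ever larger spaces, and we obtain them by scattering weak gravitational disturbances all over $M$.

\medskip\noindent
(D) \textit{For a vacuum universe of type $I$, $II$ or $VII_0$, there are exact vacuum data on $M$ whose pull-backs by embeddings $\Phi_{j,x}$ converge smoothly to its data, uniformly in $x$.}
\medskip

Write $K=\sigma+\frac13\tau\,\mathrm{Id}$, with the shear $\sigma$ regarded as a trace-free endomorphism. We keep $\tau$ constant, so the momentum constraint is $\dv\sigma=0$. For symmetric trace-free endomorphisms $q$ and $s$, consider the deformation
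\[
g'=g(e^q\,\cdot\,,e^q\,\cdot\,),\qquad \sigma'=e^{-q}(\sigma+s)e^{q}.
\]
It preserves the volume form, and $\sigma'$ is symmetric and trace-free for $g'$. Let $P(q,s)$ be the linearisation of $\dv_{g'}\sigma'$. Varying the identity $\int(\dv_{g'}\sigma')(Y)=-\frac12\int\tr(\sigma'g'^{-1}\Lie_Yg')$, we find its adjoint,
\[
P^*Y=\big([\Lie_Y\sigma+\sigma\dv Y]^\circ,\ -[\nabla Y]^\circ\big),
\]
where $\circ$ denotes the symmetric trace-free part. Thus $P^*Y=0$ precisely when $Y$ is a conformal Killing field that preserves $\sigma\otimes\mathrm{vol}$. The operator $PP^*$ is strongly elliptic, because $Y\mapsto[\nabla Y]^\circ$ has injective symbol.

Every ball in $N$ supports a nonzero symmetric tensor which is trace-free and divergence-free. This is a special case of a result of Delay \cite{De}, but here a count of the kind used by Gromov \cite{Gr} suffices. The left-invariant differential operators of order at most four from functions to symmetric trace-free tensors form a space of dimension $5\binom73=175$. Their divergences lie in a space of dimension $3\binom83=168$. Some nonzero operator therefore has zero divergence, and we apply it to a suitable test function.

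Let $B_L\subset N$ be the ball of radius $L$ about $o$, and let $B\supset B_4$ be a coordinate ball. The conformal Killing fields on $B$ are analytic and form a finite-dimensional space. Choose finitely many points of $B_1$ such that no nonzero field in this space vanishes at all of them. Surround them by small disjoint closed balls, and let $\sigma_*$ be a sum of nonzero tensors as above, one in each ball. If the balls are small enough, each nonzero conformal Killing field has a coordinate component bounded away from zero throughout one of them. Its flow then cannot preserve the support of $\sigma_*$.

Fix a small $\varepsilon>0$ and replace $\sigma$ by $\sigma+\varepsilon\sigma_*$. Suppose that $Y$ is conformal Killing on $B$ and that $P^*Y=0$ on $B_1$. Then $Y$ preserves $\sigma\otimes\mathrm{vol}$ on the part of $B_1$ outside the small balls, and hence everywhere by analyticity. It must therefore preserve $\sigma_*\otimes\mathrm{vol}$, so $Y=0$. The trace-free Korn inequality \cite{Da} states that $\|Y\|_{H^1}\le c(\|[\nabla Y]^\circ\|_{L^2}+\|Y\|_{L^2})$ on $B$. With Rellich's compactness theorem it now gives
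\begin{equation}\label{korn}
\|Y\|_{H^1(B)}\le c\left(\|[\nabla Y]^\circ\|_{L^2(B)}+\|P^*Y\|_{L^2(B_1)}\right).
\end{equation}
This inequality survives small changes in the coefficients. Here and below, $c$ may depend on $\varepsilon$ but not on $j$.

In $(M,g_j)$ choose a maximal set of points at mutual distances at least $3$. Around each of them, add the frame components of $\varepsilon\sigma_*$, transported by $\Phi_{j,x}$, to those of the shear. The resulting tensor $\sigma_j$ has bounded derivatives, and $\dv\sigma_j\to0$ uniformly with all derivatives. For large $j$ the corresponding images of $B_1$ are disjoint, and those of $B$ cover $M$ with bounded overlap. Summing the squares of (\ref{korn}), we obtain
\begin{equation}\label{coer}
\|Y\|_{L^2(M)}\le c\,\|P^*Y\|_{L^2(M)} .
\end{equation}

We claim that $\sup|Y|\le c\|PP^*Y\|_{C^{0,1/2}}$ for large $j$. If not, there are fields $Y_j$ with $\sup|Y_j|=|Y_j(x_j)|=1$ and $PP^*Y_j\to0$ in this H\"older norm. Pull them back by $\Phi_{j,x_j}$. By the Schauder estimates, a subsequence converges, together with the coefficients of $P$, to a bounded field $Y\ne0$ on $N$ with $PP^*Y=0$. Since the maps are embeddings, the limiting operator obeys (\ref{coer}) for fields of compact support. Let $w$ equal one on $B_L$ and vanish outside $B_{2L}$, with $|\nabla w|\le2/L$. Then
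\[
0=\int\langle P^*Y,P^*(w^2Y)\rangle=\|P^*(wY)\|_{L^2}^2-\|[P^*,w]Y\|_{L^2}^2,
\]
and so $\int_{B_L}|Y|^2\le cL^{-2}\int_{B_{2L}}|Y|^2$. Three applications give $\int_{B_L}|Y|^2\le cL^{-6}\,\mathrm{vol}\,B_{8L}$. In these three Bianchi types volumes grow no faster than $L^4$. Hence $Y=0$, a contradiction.

It follows from the claim and the Schauder estimates that the self-adjoint operator $PP^*:C^{l+2,1/2}\to C^{l,1/2}$ has an inverse, bounded uniformly in $j$, for each $l$. Now set $(q,s)=P^*Y$ in the equation $\dv_{g'}\sigma'=0$. As a function of $Y$, its left side has a value at zero which tends to zero, has derivative $PP^*$ there, and has uniformly bounded second derivative nearby. The contraction mapping theorem gives solutions $Y_j\to0$. They are smooth by elliptic regularity, and by local uniqueness they tend to zero in every $C^l$.

For the Hamiltonian constraint we pass to the data $(\Omega^4g',\,\Omega^{-6}\sigma'+\frac13\tau\,\mathrm{Id})$. These satisfy both constraints if $\Omega$ solves the Lichnerowicz equation
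\begin{equation}\label{lich}
8\Delta_{g'}\Omega=R'\,\Omega-|\sigma'|^2\,\Omega^{-7}+\left(\tfrac23\tau^2-2\Lambda\right)\Omega^5,
\end{equation}
where $R'$ is the scalar curvature of $g'$. For the homogeneous data the right side vanishes at $\Omega=1$, where its derivative is $12|\sigma|^2-4R$. An invariant metric on a solvable group either is flat or has $R<0$ \cite{Mi}, so this derivative is positive unless the data are flat and shear-free. When it is positive, constants $1\pm O(\varepsilon)$ are super- and subsolutions of (\ref{lich}) for large $j$, and a smooth solution lies between them \cite{CB}. We let $\varepsilon\to0$ sufficiently slowly as $j\to\infty$. Then $\Omega\to1$ uniformly, and with all derivatives by elliptic estimates. Finally, flat shear-free data are limits of type $I$ data with $\sigma\ne0$ and $\frac23\tau^2=2\Lambda+|\sigma|^2$, so a diagonal sequence covers them too. This proves (D).

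It remains to evolve the data. Any compact subset of $N\times T'$ lies within the domain of dependence of a large initial ball. By Cauchy stability \cite{CB}, the developments of the pulled-back data exist there for large $j$, in synchronous coordinates, and converge to the SH universe uniformly in $x$. By local uniqueness they agree with the pull-backs of the synchronous solution on $M$ for as long as that exists. That solution therefore stays nondegenerate, with bounded derivatives, and extends over $T'$. We have shown that (i) implies (ii), and (ii) plainly implies (iii).

Why can no other universe be imitated on every space? The delicate cases are the locally rotationally symmetric (LRS) models of types $III$ and $VIII$, whose imitations may have curvature of both signs. For these we need the following fact. Recall that a manifold is \textit{aspherical} if its universal cover is contractible.

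\medskip\noindent
(E) \textit{There is a $\delta>0$ with the following property. Suppose that $M$ has a metric and a unit vector field $Z$ with $|\nabla Z|+|\nabla^2Z|\le\delta$, and that every plane whose unit normal $\nu$ obeys $\langle\nu,Z\rangle^2\ge3/4$ has sectional curvature at most $-1/2$. Then $M$ is aspherical.}
\medskip

If $M$ is not aspherical, then either $\pi_2(M)\ne0$ or, by the Poincar\'e conjecture \cite{Pe}, $M$ is covered by $S^3$. In both cases every metric on $M$ has an immersed minimal two-sphere $S$, by the theorems of Meeks and Yau and of Simon and Smith respectively \cite{MY}. Let $\Pi$ be its second fundamental form, $\mathcal{K}$ its Gauss curvature, $J$ the rotation of its tangent planes through a right angle, and $V$ the tangential part of $Z$.

Minimality gives $\dv V=\tr_S\nabla Z$, while $\curl V$ is the value of $dZ^\flat$ on the tangent plane. Both are $O(\delta)$, and their gradients are $O(\delta)(1+|\Pi|)$. Since $\dv JV=-\curl V$, the field
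\[
Q=(\curl V)\,JV-(\dv V)\,V
\]
has $|\dv Q|\le c\delta(1+|\Pi|)$, with $c$ universal. Where $V\ne0$, the identity $\mathcal{K}=\dv(\nabla_ee-e\dv e)$ for the unit field $e=V/|V|$ becomes
\begin{equation}\label{gauss}
\mathcal{K}=\dv\left(\nabla\log|V|+Q/|V|^2\right).
\end{equation}
Choose a regular value $\ell\in(1/4,1/2)$ of $|V|$, and let $S_-$ be the set where $|V|\le\ell$. Integrate (\ref{gauss}) over the rest of $S$. The boundary term from $\log|V|$ is nonpositive, and that from $Q$ equals $-\ell^{-2}\int_{S_-}\dv Q$. The Gauss--Bonnet theorem therefore gives
\[
4\pi\le\int_{S_-}\left(\mathcal{K}-\ell^{-2}\dv Q\right).
\]
On $S_-$ we have $\langle\nu,Z\rangle^2\ge3/4$, so the Gauss equation gives $\mathcal{K}\le-\frac12(1+|\Pi|^2)$. For small $\delta$ the integrand is negative. This is a contradiction, whether or not $S_-$ is empty, and (E) follows.

Now suppose that $M$ imitates some SH universe. Let $H\subset O(3)$ be the isotropy group at $o$, and let $G_0$ and $H_0$ be the identity components of $G$ and $H$. We first transfer the invariant fields of the model to $M$, by Singer's method \cite{Si}. Let $\mathcal{T}$ be the list of frame components of the spatial curvature, $K$ and $v$, and of their covariant derivatives up to some order, and let $\mathcal{T}_0$ be its value at $o$. Since $N$ is complete, simply connected and analytic, an orthogonal map which preserves these derivatives to all orders belongs to $H$. A decreasing chain of compact Lie groups terminates, so at some finite order the stabiliser of $\mathcal{T}_0$ is exactly $H$.

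For large $j$, the value of $\mathcal{T}$ in any orthonormal frame of $M$ is close to the orbit $O(3)\mathcal{T}_0$. Projection to the nearest point of this orbit is smooth and equivariant. The frames which project to $\mathcal{T}_0$ thus form a principal $H$-bundle, and a component of its quotient by $H_0$ is a finite cover $M'$ of $M$. Every $H_0$-invariant tensor at $o$ defines a tensor field on $M'$. Locally this field is a smooth function of $\mathcal{T}$, so it converges smoothly to the corresponding $G_0$-invariant field on $N$. There are three possibilities for $H_0$.

If $H_0$ is trivial, then $G_0$ is simply transitive, and $M'$ has a frame whose structure functions are close to the structure constants of $G_0$. In class B, one of the frame fields has divergence close to a nonzero constant. This is impossible on a closed manifold, just as in the exact case \cite{BK2}. In type $IX$, a metric with suitable constant frame components has positive curvature. In types $VI_0$ and $VIII$ there is a basis with $[e_0,e_1]=-e_1$ and $[e_0,e_2]=e_2$. If $\omega^1,\omega^2$ belong to the dual coframe on $M'$, the quadratic form $(\omega^1)^2-(\omega^2)^2$ on $TM'/\mathbb{R}e_0$ has positive definite derivative along $e_0$. A flow with this property is Anosov \cite{Wo}, and a three-manifold with an Anosov flow is aspherical \cite{Ve}. Only types $I$, $II$ and $VII_0$ remain.

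If $H_0=SO(2)$, there is an invariant unit field $Z$, and symmetry requires that $\nabla_ZZ=0$ and $\nabla_YZ=a_1Y+a_2\,Z\times Y$ for $Y\perp Z$, with constants $a_1,a_2$. The divergence theorem on $M'$ forces $a_1=0$. Then $Z$ is a Killing field of $N$, and its local orbit space has constant curvature $\kappa$. If $\kappa=0$, then $N$ is Euclidean space or Nil, and the four-dimensional group $G_0$ contains the group of type $I$ or $II$.

If instead $\kappa\ne0$, we multiply lengths along $Z$ by a small constant, both in $N$ and in $M'$, and then rescale to make $|\kappa|=1$. This makes $a_2$ as small as we wish. For large $j$ the curvature of $M'$, and the first two derivatives of its unit field, are then close to those of $S^2\times\mathbb{R}$ or $\mathbb{H}^2\times\mathbb{R}$. In the first case $M'$ has positive scalar curvature. In the second, the sectional curvatures are close to $-\langle\nu,Z\rangle^2$, and $M'$ is aspherical by (E).

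If $H_0=SO(3)$, the model is isotropic. Either it is flat, and so of type $I$, or $M$ has positive or negative sectional curvature. In the last case $M$ is aspherical, and it is hyperbolic by geometrisation \cite{Pe}.

Thus, if (i) fails, some finite cover of $M$ is aspherical or has a metric of positive scalar curvature. A finite cover of the connected sum of two three-tori has $\pi_2\ne0$. It also maps to a three-torus with nonzero degree, which excludes positive scalar curvature \cite{SY}. Hence (iii) implies (i), and the proof of (A) is complete.

\begin{table}[tbp]
\centering\small
\begin{tabular}{lll}
SH universe & Necessary for imitation & Sufficient for imitation\\[3pt]
$I$, $II$, $VII_0$ & no condition & any $M$\\
$VI_0$ & Anosov flow & oriented transitive Anosov flow$^*$\\
$VIII$, not LRS & Anosov flow & \\
LRS $VIII$ & aspherical & \\
LRS $III$ on $\mathbb{H}^2\times\mathbb{R}$ & aspherical & bundle over $S^1$, fibre genus $\ge2$\,$^*$\\
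$IX$, Kantowski--Sachs & positive scalar curvature & \\
Open Friedmann & hyperbolic & hyperbolic\\
All other class B & impossible & ---
\end{tabular}
\caption{Closed orientable spaces which imitate SH universes. The necessary conditions apply to some finite cover. Starred entries are proved for fluid models. An exact compact quotient of a model always imitates it.}
\end{table}

Table 1 collects the obstructions that we have found. Its last line contains the class B exclusions of Barrow and Kodama as the case of zero inhomogeneity. It remains to justify the two starred entries.

Suppose that $M$ has a transitive Anosov flow which is oriented, in the sense that its stable and unstable line fields are orientable. Asaoka \cite{As} proved that a transitive Anosov flow in three dimensions is topologically equivalent to a smooth Anosov flow $X$ preserving a smooth volume. As in the contact description of Anosov flows \cite{Mit}, an adapted metric gives a continuous one-form $\omega^1$, vanishing on the weak stable planes, with $\Lie_X\omega^1=b\,\omega^1$ for a continuous $b>0$. Define $\omega^2$ to vanish on the weak unstable planes, with $\omega^1\wedge\omega^2=\iota_X\mathrm{vol}$. Then $\Lie_X\omega^2=-b\,\omega^2$.

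Let $\tilde\omega$ be a smooth form which annihilates $X$ and is within $\epsilon^2$ of $\omega$. As $\epsilon\to0$, the average $\epsilon^{-1}\int_0^\epsilon\psi_s^*\tilde\omega\,ds$ and its Lie derivative along $X$ converge uniformly to $\omega$ and $\Lie_X\omega$. Dividing $X$ by a smooth approximation to $b$, we see that $M$ admits $A=\mathrm{diag}(1,-1)$. By (C), and the same solution of the constraints and evolution as before, $M$ imitates every fluid universe of type $VI_0$.

When $H$ is trivial, the converse argument needs no finite cover. The resulting Anosov flow is oriented, because modulo $e_0$ its invariant lines lie in cones about $e_1$ and $e_2$. Moreover, every Anosov flow on a hyperbolic three-manifold is transitive \cite{Br}. So \textit{a hyperbolic manifold imitates a fluid universe of type $VI_0$ with trivial isotropy group if and only if it has an oriented Anosov flow.}

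The other starred entry uses a familiar adiabatic limit. On a bundle over the circle whose fibres have genus at least two, choose a smooth family $g_\theta$ of hyperbolic metrics on the fibres. The metrics $a^2g_\theta+\lambda^2d\theta^2$ converge around every point, under local diffeomorphisms, to that of $\mathbb{H}^2\times\mathbb{R}$ as $\lambda\to\infty$. We give $K$ its homogeneous eigenvalues along and across the fibres, and solve for the fluid as before.

Several problems are left open. We do not know exactly which spaces imitate the LRS type $III$ universes, or the type $VIII$ universes which are the most general of the exact compact models \cite{BK1}. Our spaces are very large, and we have not estimated how their volume must grow as the inhomogeneity is reduced. Our solutions depend on the chosen interval of time, and we make no claim about their ultimate fate or about their probability. It would also be interesting to know which homogeneous geometries are independent of topology in higher dimensions.

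The restrictions that compactness places on homogeneous universes are therefore of two kinds. Some survive small inhomogeneities, and the exclusion of the anisotropic types $V$ and $VII_h$ is among them. Others, which confine types $I$, $II$ and $VII_0$ to special spaces, disappear altogether. Since these types include the most general homogeneous anisotropies of the flat Friedmann universe, topology alone cannot explain why a large and nearly homogeneous universe expands isotropically.

\end{document}
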